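\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\s}{\mathfrak s}
\newcommand{\BF}{\mathit{BF}}
\title{Real Seiberg-Witten degrees and the Bauer-Furuta invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a real $\mathrm{spin^c}$ four-manifold with $b_1=0$ whose real Seiberg-Witten moduli space has expected dimension zero and whose ordinary moduli space has expected dimension $k-1\ge0$. We prove that its real degree is divisible by an explicit power of two, of exponent about $k/2$, and that this power is optimal for $k\le4$. For $k\le3$, the real degree determines the non-equivariant Bauer-Furuta class. We also prove a vanishing theorem for that class. It implies that the quotient of a rational cohomology $K3\#K3$ by a smooth involution of odd type has $b^+\ge2$.
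\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a closed oriented smooth four-manifold with $b_1(X)=0$ and a $\mathrm{spin^c}$ structure $\s$. Bauer and Furuta \cite{BF} associated to it a stable homotopy class of maps between spheres. After forgetting the gauge action, this is an element
\[\BF(X,\s)\in\pi_k^s,\qquad k=2d-b^+(X),\qquad d=\frac{c_1(\s)^2-\sigma(X)}{8}.\]
The Seiberg-Witten moduli space has expected dimension $k-1$. The class $\BF$ can be non-zero when all the integer invariants vanish, as happens for $K3\#K3$ \cite{Bauer}.

Suppose next that $X$ carries an orientation-preserving smooth involution $\iota$, covered by an anti-linear involution of the spinor bundle. The solutions fixed by this symmetry are the subject of real Seiberg-Witten theory \cite{TW,Kato,Miyazawa,Baraglia}. Write $b^+(X)=b+m$, where $b$ and $m$ are the dimensions of the $+1$ and $-1$ eigenspaces of $\iota^*$ on $H^+(X)$. The real moduli space has expected dimension $d-m$. When $d=m$, the fixed part of the monopole map has a degree $\deg_R(X,\iota,\s)$, defined up to sign. This is the invariant used by Miyazawa \cite{Miyazawa} and Baraglia \cite{Baraglia} to detect exotic surfaces and involutions.

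Baraglia's localization formula \cite{Baraglia} relates the real and the ordinary Seiberg-Witten invariants modulo two. It leaves open which powers of two must divide the real degree, and what the real degree says about $\BF$ when the ordinary moduli space has positive dimension. We address both questions. For $k=8j+\varepsilon\ge1$ with $0\le\varepsilon\le7$, put
\[\rho(k)=\begin{cases}4j+1&\varepsilon=0,\\ 4j+\varepsilon&\varepsilon=1,2,3,\\ 4j+4&\varepsilon=4,5,6,7.\end{cases}\]

\begin{thm}\label{thm:main}
Let $(X,\iota,\s)$ be a real $\mathrm{spin^c}$ four-manifold with $b_1(X)=0$, $d=m$ and $k\ge1$.
\begin{enumerate}
\item The real degree is divisible by $2^{\rho(k)}$. If $\BF(X,\s)=0$, it is divisible by $2^{\rho(k+1)}$.
\item If $k\le3$, then
\[\BF(X,\s)=\frac{\deg_R(X,\iota,\s)}{2^k}\,\eta^k,\]
where $\eta\in\pi_1^s$ is the Hopf class.
\item For each $k\le4$ there is a simply connected example whose real degree is an odd multiple of $2^{\rho(k)}=2^k$.
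\end{enumerate}
\end{thm}

The case $k=1$ of (2) is essentially the localization formula. For $k=2,3$, the formula computes an invariant of the underlying smooth manifold from a signed count of real solutions.

The idea of the proof is that $\deg_R$ and $\BF$ are the fixed and the underlying classes of one $\Z_2$-equivariant stable map. Such maps were studied by Bredon \cite{Bredon} and Landweber \cite{Landweber}. The relation between the two classes is Mahowald's root invariant, in the formulation of Bruner and Greenlees \cite{BG}. Mahowald invariants have appeared in four-manifold topology through the $\mathrm{Pin}(2)$ symmetry of spin structures \cite{HLSX}. A related phenomenon for $k=0$ is the formula of Kang, Park and Taniguchi \cite{KPT}, which recovers a one-parameter invariant from the real degree of a $2$-knot modulo eight.

When $m>d$, the real moduli space is generically empty, and we obtain a vanishing theorem.

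\begin{thm}\label{thm:vanishing}
Let $(X,\iota,\s)$ be a real $\mathrm{spin^c}$ four-manifold with $b_1(X)=0$ and $k=2$. If $m>d$ and $m-d\not\equiv3\pmod4$, then $\BF(X,\s)=0$.
\end{thm}

This is an anti-linear counterpart of Nakamura's vanishing theorem for complex linear lifts \cite{Nakamura}, and the orientation argument in its proof is modeled on his. Recall that a spin involution has \emph{odd type} if its lifts to the spin bundle have order four.

\begin{cor}\label{cor:K3K3}
Let $X$ be a smooth spin four-manifold with the rational cohomology ring of $K3\#K3$, and let $\iota$ be a smooth involution of odd type. Then $b^+(X/\iota)\ge2$. Equality is attained on $K3\#K3$.
\end{cor}

Kato's inequality \cite{Kato} bounds $b^+(X/\iota)$ in the opposite direction. In Example \ref{ex:nonsmoothable} we give a locally linear involution which satisfies his inequality and has a smoothable quotient, but is excluded by Corollary \ref{cor:K3K3}.

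\begin{cor}\label{cor:surfaces}
Let $F\subset S^4$ be a connected orientable surface of genus $g\ge1$. Every real degree of its double branched cover is divisible by $2^{\rho(g)}$. If $g=2$ and some real degree is congruent to $4$ modulo $8$, then the cover has no metric of positive scalar curvature, invariant or not.
\end{cor}

\begin{remark}
These results do not settle a named conjecture, and the equivariant homotopy theory that we use is classical. The divisibility question is answered completely only for $k\le4$. For $k\ge5$ we fall short: our examples give the exponent $k$, while our bound is $\rho(k)<k$. We also do not know a surface satisfying the last hypothesis of Corollary \ref{cor:surfaces}.
\end{remark}

\subsection{Convention}
Four-manifolds are closed, connected and oriented, and they are smooth except in Example \ref{ex:nonsmoothable}. We write $\tilde\R$ for the sign representation of $\Z_2$ and $V^+$ for the one-point compactification of $V$. The group $G=O(2)$ is generated by $S^1$ and a reflection $I$. It acts on $\C$ in the usual way, with $I$ acting by conjugation.

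\subsection{Organization}
Section \ref{sec:review} recalls the equivariant monopole map and the Bredon-Landweber theorem. In Section \ref{sec:stems} we compare fixed and underlying classes. Section \ref{sec:free} treats the case of an empty real moduli space. The results stated above are deduced in Section \ref{sec:proofs}.

\section{Review}\label{sec:review}

\subsection{The real monopole map}
A \emph{real structure} on $\s$ is an anti-linear isometry $\tau$ of the spinor bundle $S^+\oplus S^-$ which covers $\iota$, is compatible with Clifford multiplication, and satisfies $\tau^2=1$. Here we use an $\iota$-invariant metric.

For example, suppose that $\s$ is a spin structure and that $\iota$ has odd type, with lift $\hat\iota$. Then $\tau=j\hat\iota$ is a real structure, where $j$ is the quaternionic structure. By \cite{AB}, a spin involution with non-empty two-dimensional fixed set has odd type.

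Choose a $\tau$-invariant base connection. The monopole map in Coulomb gauge commutes with the constant gauge transformations. It also commutes with the involution $I$ which acts by $-\iota^*$ on imaginary forms and by $\tau$ on spinors. It is therefore $G$-equivariant. The finite dimensional approximation of \cite{BF}, carried out equivariantly, gives the following; see \cite{Miyazawa,Baraglia,KPTcables}.

\begin{prop}\label{prop:map}
Assume $b_1(X)=0$. There are a representation $U_0$ of $G/S^1$, a large integer $N$, and a based $G$-map
\[f\colon U^+\to W^+,\qquad U=U_0\oplus\C^{N+d},\qquad W=U_0\oplus\R^m\oplus\tilde\R^b\oplus\C^N,\]
which restricts to the linear inclusion on $U_0^+$. Its underlying stable class is $\BF(X,\s)$. Its restriction to $I$-fixed points is the real Bauer-Furuta map, whose degree is $\deg_R(X,\iota,\s)$ when $d=m$.
\end{prop}

The representations have this form for two reasons. A complex vector space with an anti-linear involution is isomorphic to some $\C^n$ with conjugation. Also, $I$ acts by $-\iota^*$ on $iH^+(X)$, so it fixes the anti-invariant forms and negates the invariant ones.

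\subsection{Equivariant stable stems}
Let $\pi_{t,n}$ be the group of $\Z_2$-equivariant stable maps from $(\R^t\oplus\tilde\R^n)^+$ to $S^0$. Forgetting the action and passing to geometric fixed points give multiplicative homomorphisms
\[u\colon\pi_{t,n}\to\pi^s_{t+n},\qquad \Phi\colon\pi_{t,n}\to\pi^s_t.\]

\begin{thm}[Bredon \cite{Bredon}, Landweber \cite{Landweber}; see also \cite{GI}]\label{thm:BL}
For $k\ge1$, the image of $\Phi\colon\pi_{0,k}\to\Z$ is $2^{\rho(k)}\Z$.
\end{thm}

The Hopf map $S(\C^2)\to\CP^1$ commutes with complex conjugation, so it defines a class $h\in\pi_{0,1}$. On fixed points it is the double cover $S^1\to\mathbb{RP}^1$. Choosing the sign of $h$ suitably, we have
\begin{equation}\label{eq:hopf}
u(h)=\eta,\qquad \Phi(h)=2.
\end{equation}

As a representation of $\langle I\rangle$, we have $\C=\R\oplus\tilde\R$. The map of Proposition \ref{prop:map} therefore defines
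\begin{equation}\label{eq:class}
x(X,\iota,\s)\in\pi_{d-m,\,d-b},\qquad u(x)=\BF(X,\s).
\end{equation}
Changing the identifications of the representations changes $u(x)$ and $\Phi(x)$ by signs only. If $d=m$, then $d-b=k$ and $\Phi(x)=\deg_R(X,\iota,\s)$.

\section{Relating fixed and underlying classes}\label{sec:stems}

\begin{lem}\label{lem:kernel}
Let $k\ge1$ and $x\in\pi_{0,k}$. If $u(x)=0$, then $2^{\rho(k+1)}$ divides $\Phi(x)$.
\end{lem}

\begin{proof}
Smash the cofiber sequence $(\Z_2)_+\to S^0\to\tilde\R^+$ with $(\tilde\R^k)^+$ and take equivariant stable maps to $S^0$. We get an exact sequence
\[\pi_{0,k+1}\longrightarrow\pi_{0,k}\xrightarrow{\ u\ }\pi_k^s.\]
The first map is restriction along $(\tilde\R^k)^+\subset(\tilde\R^{k+1})^+$. This inclusion is the identity on fixed points, so the first map preserves $\Phi$. Hence $\Phi(x)\in\Phi(\pi_{0,k+1})$, and Theorem \ref{thm:BL} applies.
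\end{proof}

\begin{lem}\label{lem:formula}
Let $1\le k\le3$ and $x\in\pi_{0,k}$. Then $u(x)=2^{-k}\Phi(x)\,\eta^k$.
\end{lem}

\begin{proof}
We first check that $u$ takes values in $\{0,\eta^k\}$. For $k=1,2$ this set is the whole of $\pi_k^s$. For $k=3$, represent a class by an equivariant map of representation spheres. The involutions of its source and target have opposite degrees and the map commutes with them. Its underlying class therefore equals its own negative. The only non-zero element of $\pi_3^s\cong\Z/24$ with this property is $\eta^3$.

Since $\rho(k)=k$, Theorem \ref{thm:BL} gives $\Phi(x)=2^kn$ for some integer $n$. Put $z=x-nh^k$. By \eqref{eq:hopf}, $\Phi(z)=0$.

Suppose that $u(z)\ne0$. Then $u(z)=\eta^k=u(h^k)$. The class $h^k-z$ thus has trivial underlying class and fixed degree $2^k$. This contradicts Lemma \ref{lem:kernel}, because $\rho(k+1)=k+1$. So $u(z)=0$, and $u(x)=n\eta^k$.
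\end{proof}

\begin{remark}
There is a version for real moduli spaces of positive dimension. Work $2$-adically and let $\beta\in\pi_t^s$ be non-zero. By \cite{BG}, the root invariant $R(\beta)$ is the set of underlying classes of the elements of $\pi_{t,n}$ with fixed class $\beta$, where $n$ is as large as possible. Apply this to \eqref{eq:class}. If the real Bauer-Furuta class $\beta$ is non-zero $2$-adically, then $k$ is at most the degree of $R(\beta)$. If equality holds, then $\BF(X,\s)\in R(\beta)$.
\end{remark}

\section{Empty real moduli spaces}\label{sec:free}

Throughout this section we assume $k=2$ and $r:=m-d>0$. Since $2d-b-m=2$, we have $d\ge1$, $m\ge2$ and
\begin{equation}\label{eq:r}
d-b=r+2.
\end{equation}

\begin{lem}\label{lem:free}
The map $f$ of Proposition \ref{prop:map} is $G$-homotopic to a map which is transverse to $0$ and whose zero set is a closed surface with a free $G$-action.
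\end{lem}

\begin{proof}
Translate $f$ by a non-zero vector of $\R^m\subset W^G$. It then has no zeros in $U_0$. We may assume that it is smooth near its zero set, which is compact.

The stabilizer of a point of $U\setminus U_0$ meets $S^1$ trivially. It is therefore trivial or conjugate to $\langle I\rangle$. The normalizer of $\langle I\rangle$ is $K=\{\pm1\}\times\langle I\rangle$. So the points of $U\setminus U_0$ with non-trivial stabilizer form the closed submanifold
\[Z\cong G\times_K(U^I\setminus U_0)\]
of $U\setminus U_0$.

A $G$-map $Z\to W$ is the same as a $\{\pm1\}$-map $U^I\setminus U_0\to W^I$. The action on the source is free, so such a map is a section of a vector bundle over the quotient. Moreover
\[\dim U^I-\dim W^I=d-m<0.\]
A small perturbation supported near the zeros therefore removes all zeros on $Z$. Extend this perturbation over an invariant tubular neighborhood of $Z$.

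The remaining zeros lie where $G$ acts freely. There $f$ is again a section of a vector bundle over the quotient, and a further small perturbation makes it transverse. The zero set has dimension $\dim U-\dim W=k=2$.
\end{proof}

Call this surface $M$. The derivative of $f$ and an invariant metric give an isomorphism of $G$-equivariant bundles
\begin{equation}\label{eq:framing}
TM\oplus\underline W\cong\underline U.
\end{equation}
With this stable framing, $M$ represents $\BF(X,\s)\in\pi_2^s\cong\Z_2$. This group is detected by the Arf invariant of the induced spin structure.

\begin{prop}\label{prop:even}
If $r$ is even, then $[M]=0$.
\end{prop}

\begin{proof}
The quotient $B=M/G$ is a union of circles. Let $\lambda\to B$ be the real line bundle associated to the sign character of $G$.

The adjoint representation of $G$ is the sign character, and so is the determinant of the representation $\C$. Descend \eqref{eq:framing} to $B$ and take determinants. Since $TB$ is trivial, we get $\lambda^{\otimes(1+b)}\cong\lambda^{\otimes d}$. By \eqref{eq:r}, $d-b-1=r+1$ is odd, so $\lambda$ is trivial.

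The preimage of each circle of $B$ thus has two components, exchanged by $I$. The involution $I$ carries the framing of one to the framing of the other, up to constant linear automorphisms of $U$ and $W$. Their classes agree up to sign, so they cancel in $\Z_2$.
\end{proof}

\begin{prop}\label{prop:odd}
If $r\equiv1\pmod4$, then $[M]=0$.
\end{prop}

\begin{proof}
Let $Q=M/I$, and let $\lambda\to Q$ be the real line bundle associated to this double cover. Its disk bundle $D$ is a compact three-manifold with boundary $M$. We show that the spin structure of $M$ extends over $D$.

As representations of $\langle I\rangle$, write $U=\R^p\oplus\tilde\R^q$ and $W=\R^{p'}\oplus\tilde\R^{q'}$. By \eqref{eq:r}, $q-q'=d-b\equiv3\pmod4$. After adding copies of $\tilde\R$ to both, we may assume that $q'$ and $q+1$ are divisible by four.

Descend \eqref{eq:framing} to $Q$, add one copy of $\lambda$ to both sides, and pull back to $D$. Since $TD$ is the pullback of $TQ\oplus\lambda$, this gives
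\begin{equation}\label{eq:D}
TD\oplus\underline\R^{p'}\oplus\lambda^{\oplus q'}\cong\underline\R^p\oplus\lambda^{\oplus(q+1)}.
\end{equation}
Over $\partial D=M$, the bundle $\lambda$ is trivialized by the outward normal. In this trivialization, \eqref{eq:D} restricts to \eqref{eq:framing} plus the identity on the normal line.

The element $-1\in SO(4)$ has the lift $e_1e_2e_3e_4\in\mathrm{Spin}(4)$, which has order two. This lift defines a spin structure on $\lambda^{\oplus4}$ whose pullback to $M$ is the product spin structure. Use it on $\lambda^{\oplus q'}$ and on $\lambda^{\oplus(q+1)}$. Then \eqref{eq:D} gives a spin structure on $D$ which restricts to the given one on $M$. The Arf invariant of $M$ is therefore zero.
\end{proof}

\section{The comparison theorem and its applications}\label{sec:proofs}

\subsection{Main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:class}, $x(X,\iota,\s)$ lies in $\pi_{0,k}$, with fixed degree $\deg_R(X,\iota,\s)$ and underlying class $\BF(X,\s)$. Part (1) follows from Theorem \ref{thm:BL} and Lemma \ref{lem:kernel}. Part (2) follows from Lemma \ref{lem:formula}.

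For (3), let $X_1$ be the $K3$ surface obtained as the double cover of $\CP^2$ branched along a smooth sextic. Its covering involution has odd type, so the spin structure is real. Here $d=2$, $b=1$ and $m=2$, so $k=1$. The Seiberg-Witten invariant of the spin structure is odd, and $\BF(X_1)=\eta$ by \cite{BF,Bauer}. Part (2) gives $\deg_R(X_1)\equiv2\pmod4$.

Let $X_n$ be the equivariant connected sum of $n$ copies of $X_1$, formed at fixed points. It has $d=m=2n$, $b=n$ and $k=n$. The real degree is multiplicative, up to sign, under such sums \cite{Baraglia}. So $\deg_R(X_n)$ is an odd multiple of $2^n$. Taking $n=1,2,3,4$ proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
By hypothesis, $r=m-d$ is positive and is either even or congruent to $1$ modulo $4$. Apply Lemma \ref{lem:free}, followed by Proposition \ref{prop:even} or Proposition \ref{prop:odd}.
\end{proof}

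\subsection{Involutions on $K3\#K3$}
We use the theorem of Furuta, Kametani and Minami \cite{FKM}. It states that on a spin four-manifold with the rational cohomology ring of $K3\#K3$, the $S^1$-equivariant stable homotopy Seiberg-Witten invariant of every spin structure is non-zero.

\begin{proof}[Proof of Corollary \ref{cor:K3K3}]
The spin structure has $d=4$ and $b^+=6$, so $k=2$. By \cite{BF}, its $S^1$-equivariant invariant lies in the stable cohomotopy group $\pi^5(\CP^3)\cong\Z_2$. By \cite{FKM} it is the non-zero element.

The invariant of the standard $K3\#K3$ is the same element. Its underlying class is $\eta^2$ by Bauer's connected sum theorem \cite{Bauer}. Thus $\BF(X,\s)=\eta^2\ne0$.

Since $\iota$ has odd type, the spin structure is real. We have $m-d\le6-4=2$, so Theorem \ref{thm:vanishing} forces $m\le4$. Hence $b^+(X/\iota)=b=6-m\ge2$. The involution of $X_2$ constructed above has $b=2$.
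\end{proof}

\begin{example}\label{ex:nonsmoothable}
Start with two smooth involutions:
\begin{itemize}
\item the exchange of factors on $S^2\times S^2$, with quotient $\CP^2$ and $(b,m)=(1,0)$;
\item the covering involution of $\#^5(S^2\times S^2)\to S^4$, branched along an unknotted surface of genus five, with $(b,m)=(0,5)$.
\end{itemize}
Form their equivariant connected sum at fixed points. Let $E$ be the simply connected topological four-manifold with intersection form $2(-E_8)$. Attach two copies of $E$ along a free orbit, and let the involution exchange them.

By Freedman's classification \cite{Freedman}, the result is homeomorphic to $K3\#K3$. The quotient $\CP^2\#E$ is homeomorphic to $\CP^2\#16\overline{\CP}{}^2$. The involution is locally linear, fixes a surface of genus five, and has $(b,m)=(1,5)$. In particular it satisfies Kato's inequality $m\ge-\sigma/16=2$.

If this involution were smooth for some smooth structure, it would preserve the unique spin structure and have odd type. That contradicts Corollary \ref{cor:K3K3}. So it is not smooth for any smooth structure. Nakamura's non-smoothable involution on $K3\#K3$ \cite{Nakamura} differs from this one in having isolated fixed points.
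\end{example}

\subsection{Surfaces in the four-sphere}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
The double branched cover $X$ has $b_1=0$ and $b^+=b^-=g$. The covering involution acts by $-1$ on $H^2(X;\R)$, so $b=0$ and $m=g$. A real degree is defined when $d=g$, and then $k=g$. The divisibility is Theorem \ref{thm:main}(1).

If $g=2$ and the degree is $4$ modulo $8$, then $\BF(X,\s)=\eta^2\ne0$ by Theorem \ref{thm:main}(2). Suppose that $X$ had a metric of positive scalar curvature. Since $b^+>0$, a small generic perturbation of the Seiberg-Witten equations for that metric would have no solutions. This would give $\BF(X,\s)=0$, a contradiction.
\end{proof}

\end{document}
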